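\documentclass[preprint,aps,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{{\cal H}}

\begin{document}

\title{Caustic-Free Horizons, Superselection, and the Second Law
for Exotic Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy of an exotic black hole is fixed by its inner horizon, and it
has been doubted that it obeys an analogue of Hawking's area theorem. A
second law is known for slow processes and small perturbations, but these
arguments do not reach the non-smooth points of a horizon, or its birth.
Here, I show that in three dimensions a weighted integral of the Cotton
tensor vanishes on every horizon generator that starts at a caustic and
settles down. In gravitational Chern-Simons theory with the null energy
condition, it follows that no exotic black hole of non-zero mass can form
in a regular collapse, and that the horizon of a single existing black
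hole is automatically smooth and has non-decreasing entropy. No symmetry or
smallness is assumed. The same argument proves the classical form of the
conjectured superselection rule for black holes in topologically massive
gravity. I also give an exact solution in which the outer-horizon entropy,
proposed together with a negative temperature, decreases.
\end{abstract}

\maketitle

\section{Introduction}

Exotic black holes are BTZ geometries \cite{BTZ} in theories which
exchange the roles of the two BTZ parameters \cite{CGM,Ban}. The best
studied example is gravity with a Chern-Simons term \cite{DJT},
\begin{equation}
\sigma G_{\mu\nu}+\Lambda_0 g_{\mu\nu}+\beta C_{\mu\nu}=8\pi G\,T_{\mu\nu},
\qquad
C_{\mu\nu}=\epsilon_\mu{}^{\alpha\delta}\nabla_\alpha P_{\delta\nu},
\label{eom}
\end{equation}
where $P_{\mu\nu}=R_{\mu\nu}-Rg_{\mu\nu}/4$, $G>0$ and $\beta\neq0$. The
exotic theory has $\sigma=\Lambda_0=0$. Topologically massive gravity
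(TMG) has $\beta=1/\mu$, and its graviton has positive energy for
$\sigma=-1$. For $\Lambda_0=-\sigma/l^2$ there are the vacuum solutions
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{N^2}
+r^2\Big(d\phi-\frac{r_+r_-}{lr^2}dt\Big)^2,\qquad
N^2=\frac{(r^2-r_+^2)(r^2-r_-^2)}{l^2r^2},
\label{btz}
\end{equation}
in which I let $r_-$ carry the sign of the rotation. With
$\epsilon_{tr\phi}>0$, $x=\beta/l$, $m=(r_+^2+r_-^2)/8Gl^2$ and
$j=r_+r_-/4Gl$, their charges and entropy are \cite{Sol,Tach,TZ}
\begin{equation}
M=\sigma m+xj/l,\qquad J=\sigma j+xlm,\qquad
S=\frac{2\pi(\sigma r_++xr_-)}{4G\hbar}.
\label{charges}
\end{equation}

For $\sigma=0$ only the inner horizon enters $S$. Park \cite{Park}
objected that no area theorem protects this quantity, and proposed instead
$S_{new}=2\pi xr_+/4G\hbar$, at the price of a negative temperature.
Later, Townsend and Zhang \cite{TZ} showed that $S$ increases in
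quasi-stationary processes. Deo, Dhivakar and Kundu \cite{DDK}, following
Wall \cite{Wall}, obtained a second law for linear perturbations, and at
quadratic order when the Chern-Simons term is a small correction to
Einstein gravity. But Hawking's theorem \cite{HE} is stronger in two ways.
It is exact, and it covers horizons with creases and caustics, which must
appear whenever a black hole is born.

Whether such a birth is possible is itself an open question. For
$\sigma=-1$ the BTZ mass is unbounded below, and Carlip, Deser, Waldron
and Wise \cite{CDWW} suggested that these black holes lie in a separate
superselection sector, out of reach of positive-energy matter and of
gravitons. Deser and Franklin \cite{DF} supported this by circularly
symmetric examples with vanishing Cotton tensor, and stressed that they
had no proof.

In this paper, I treat both problems, without symmetry or perturbation
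theory. For $\sigma\le0$ and the null energy condition, I show that a
horizon which settles down has no caustics, apart from one degenerate case
of zero entropy (Theorem 1). Hence black holes cannot form from regular
data (Theorem 2), and a single existing black hole has a smooth horizon
which obeys the second law with the entropy $S$ (Theorem 3). Neither
boundary conditions nor a total energy are used, so the formation of a
negative-mass black hole together with compensating radiation is excluded
as well.

\section{Horizon Geometry}

I consider a smooth, oriented and time-oriented spacetime without closed
causal curves, and a horizon $\HH$ with the following properties.

a. $\HH$ is a connected component of an event horizon. I use only that it
is a component of the boundary of a past set, and that each of its points
lies on a generator which never leaves $\HH$ to the future. Thus $\HH$ is
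a closed, achronal topological surface, and
\begin{itemize}
\item[(i)] any causal curve joining two points of $\HH$ is an unbroken
null geodesic contained in $\HH$;
\item[(ii)] two different generators can meet only at a common past
endpoint.
\end{itemize}
These facts are standard \cite{HE}, and (ii) follows from (i).

b. $\HH$ is smooth at late times. That is, there is a smooth spacelike
circle $\gamma_1\subset\HH$, met exactly once by every generator, such
that $\HH$ is smooth near $\gamma_1$ and to its future. This is the usual
assumption in the study of creases \cite{GR}, and it has been proved for
some classes of asymptotically stationary spacetimes \cite{Hintz}.

c. $\HH$ settles down, in the weak sense of (\ref{settle}) below.

\medskip
Let $y$ be a periodic coordinate on $\gamma_1$, and let
$\Gamma(\lambda,y)$ be the null geodesic containing the generator $y$. The
affine parameter vanishes on $\gamma_1$, and the geodesic is continued
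beyond $\HH$ to the past. I write $'=\partial_\lambda$,
$\dot{}=\partial_y$ and $k=\Gamma'$. Complete $k$ to a frame $(k,n,e)$,
parallel along each geodesic, with $n$ null, $k\cdot n=-1$, $e$ a unit
vector orthogonal to both, and $\epsilon(k,n,e)=1$. The Jacobi field
$Y=\dot\Gamma$ is orthogonal to $k$, so
\begin{equation}
Y=\rho\,e+b\,k,\qquad \nabla_Yk=\nabla_kY=\rho'e+b'k .
\label{Y}
\end{equation}
I orient $y$ so that $\rho>0$ on $\gamma_1$. The map $\Gamma$ is an
immersion except where $\rho=0$, and these are the {\it caustic points}.
Two more facts will be needed.
\begin{itemize}
\item[(iii)] $\rho>0$ on each generator, except possibly at its past
endpoint. Indeed, points beyond a zero of $\rho$ are timelike related to
$\gamma_1$ \cite{HE}.
\item[(iv)] If $K\subset\HH$ is compact, so is $\Gamma^{-1}(K)$.
\end{itemize}
To see (iv), let $\Gamma(\lambda_i,y_i)\in K$ tend to $p$, and pass to a
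subsequence on which the directions of the generators converge. If $p$ is
in the smooth late part there is nothing to prove. Otherwise the limiting
future-directed geodesic from $p$ lies in the closed set $\HH$, and so
crosses $\gamma_1$. The continuous dependence of geodesics on initial data
then makes $(\lambda_i,y_i)$ converge to a preimage of $p$.

Now take a smooth cut $\lambda=f(y)$ with $\rho>0$ and tangent
$U=Y+\dot fk$. From (\ref{Y}),
\begin{equation}
\nabla_Uk=\frac{\rho'}{\rho}\,U+a\,k,\qquad
a=b'-(b+\dot f)\frac{\rho'}{\rho},
\end{equation}
and $\oint a\,dy$ is the boost holonomy of the normal bundle of the cut.
The combination
\begin{equation}
w\equiv a+\frac{d}{dy}\ln\rho(f(y),y)
=b'-\frac{b\rho'}{\rho}+\frac{\dot\rho}{\rho}
\label{w}
\end{equation}
does not contain $\dot f$. So the known entropy functional of the theory
\cite{Tach,CDIP} is the integral of a function on the horizon,
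\begin{equation}
S[f]=\frac1{4G\hbar}\oint(\sigma\rho+\beta a)\,dy
=\frac1{4G\hbar}\oint(\sigma\rho+\beta w)\big|_{\lambda=f(y)}\,dy .
\label{S}
\end{equation}
For (\ref{btz}) in ingoing co-rotating coordinates, take the null normals
$\partial_v$ and $-\partial_r$. Then $y=-\phi$, $\rho=r_+$ and
$a=\frac12\partial_rg_{v\phi}=r_-/l$, which reproduces (\ref{charges}).

Next, put $A=P(k,k)=R_{kk}$ and $B=P(k,e)$. In three dimensions
$R(k,e)k=Bk-Ae$, and the Jacobi equation reads
\begin{equation}
\rho''=-A\rho,\qquad b''=B\rho .
\label{jac}
\end{equation}
The central quantity of this paper is
\begin{equation}
q\equiv\rho^2w'
=(\rho^3B+\rho^2bA)+(b\rho'^2-\rho\rho'b')+(\rho\dot\rho'-\rho'\dot\rho).
\label{q}
\end{equation}
The right-hand side is smooth through caustic points and defines $q$
there. By (\ref{jac}), the derivatives of its three brackets are
\begin{gather*}
\rho^3B'+3\rho^2\rho'B+\rho^2bA'+\rho^2b'A+2\rho\rho'bA,\\
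-2\rho\rho'bA+\rho^2b'A-\rho^2\rho'B,\qquad\text{and}\qquad
-\rho^2\dot A .
\end{gather*}
On the other hand,
$k^\mu\epsilon_\mu{}^{\alpha\delta}=e^\alpha k^\delta-k^\alpha e^\delta$
gives $C_{kk}=(\nabla_eP)(k,k)-(\nabla_kP)(e,k)$. Inserting
$\rho e=Y-bk$ and using (\ref{Y}),
\[
\rho\,C_{kk}=\dot A-2\rho'B-2b'A-bA'-\rho B' .
\]
Comparing the two, one finds the off-shell identity
\begin{equation}
q'=-\rho^3C_{kk}.
\label{id}
\end{equation}

I can now state the assumption c. Along every generator,
\begin{equation}
\rho^2\rho'\to0,\qquad q\to0
\label{settle}
\end{equation}
at its future end, which I denote by $\lambda=\infty$. This is much weaker
than an approach to stationarity. Let $v$ be any late-time coordinate
along the generators, with $\nabla_{\partial_v}\partial_v=\kappa\partial_v$,
so that $k=e^{-\vartheta}\partial_v$ with $\partial_v\vartheta=\kappa$.
Let $a_0$ be the coefficient $a$ for the cuts of constant $v$, computed
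with $\partial_v$ in place of $k$. Then
$w=a_0-\partial_y\vartheta+\partial_y\ln\rho$ in the coordinates $(v,y)$,
and
\begin{equation}
\rho^2\rho'=e^{-\vartheta}\rho^2\partial_v\rho,\qquad
q=e^{-\vartheta}\rho^2
(\partial_va_0-\partial_y\kappa+\partial_v\partial_y\ln\rho).
\label{red}
\end{equation}
So (\ref{settle}) holds if, as $v\to\infty$, $\kappa$ stays above a
positive constant and the factors multiplying $e^{-\vartheta}$ are merely
bounded. This includes a smooth approach, at any rate, to any non-extremal
Killing horizon. It also holds if $\vartheta$ is bounded below and those
factors tend to zero, as when an extremal BTZ horizon is reached in finite
time.

Finally, let $Q=\sigma\rho^2\rho'+\beta q$, which equals
$\rho^2(\sigma\rho+\beta w)'$ where $\rho\ne0$. Equations (\ref{eom}),
(\ref{jac}) and (\ref{id}) give
$Q'=2\sigma\rho\rho'^2-8\pi G\rho^3T_{kk}$, and therefore
\begin{equation}
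Q(\lambda,y)=\int_\lambda^\infty
\big(8\pi G\rho^3T_{kk}-2\sigma\rho\rho'^2\big)\,d\tilde\lambda .
\label{Q}
\end{equation}

\section{Caustics and Black Hole Formation}

The quantity $q$ has a second meaning: it is the velocity of the caustic.
Suppose that $p=\Gamma(\lambda_0,y_0)\in\HH$ is a caustic point. Since
$\rho$ is a non-trivial solution of (\ref{jac}), $\rho'\neq0$ there. For
$y$ near $y_0$, then, $\rho$ has a simple zero at a smooth $\lambda_c(y)$.
By (iii) and continuity, $\rho>0$ for $\lambda>\lambda_c(y)$. At this zero
$\dot\lambda_c=-\dot\rho/\rho'$, and (\ref{q}) gives
$q=\rho'(b\rho'-\dot\rho)\equiv q_c(y)$. So the caustic curve
$c(y)=\Gamma(\lambda_c(y),y)$, which need not lie on $\HH$, has the
tangent
\begin{equation}
\dot c=(b+\dot\lambda_c)\,k=\frac{q_c}{\rho'^2}\,k .
\label{vel}
\end{equation}

\medskip\noindent
{\bf Lemma 1.} {\it If $q_c\ge0$ on a short interval $[y_0,y_0+\varepsilon]$,
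or $q_c\le0$ on $[y_0-\varepsilon,y_0]$, then $q_c=0$ and $c=p$ on that
interval. In particular, one always has $q_c(y_0)=0$.}

\medskip\noindent
{\it Proof.} Consider the first case, the second being its mirror image.
If $q_c$ is not identically zero, it is positive on some subinterval
$[y_1,y_2]$. Follow $c$ from $p$ to $c(y_2)$, and then the geodesic $y_2$
up to $\gamma_1$. By (\ref{vel}) this is a future-directed causal curve
between two points of $\HH$. By (i) it is a part of the generator $y_2$.
But at $c(y_1)$ it is tangent to the geodesic $y_1$. So the generators
$y_1$ and $y_2$ coincide, contrary to b. Hence $q_c=0$ on the interval,
and $c$ is constant. If $q_c(y_0)$ were non-zero, one of the two cases
would apply by continuity, which is a contradiction. $\square$

\medskip
The last statement is the known absence of fold caustics on a horizon
\cite{GR}. For wavefronts in flat space, the argument reduces to the
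classical one for the Tait-Kneser theorem \cite{GTT}. The new input is
that (\ref{id}) and (\ref{vel}) tie the condition $q_c=0$ to the field
equations. I consider three cases, with arbitrary $\Lambda_0$ and
$\beta\ne0$:
\begin{itemize}
\item[(A)] $\sigma<0$, with the null energy condition;
\item[(B)] $\sigma\neq0$ of either sign, with $T_{\mu\nu}=0$;
\item[(C)] $\sigma=0$, with the null energy condition.
\end{itemize}

\noindent
{\bf Theorem 1.} {\it Assume a--c. For any $\sigma$ and any matter, a
generator with a caustic point on $\HH$ at $\lambda_0$ obeys
\begin{equation}
\int_{\lambda_0}^\infty\rho^3C_{kk}\,d\lambda=0,\qquad
\int_{\lambda_0}^\infty
\big(4\pi G\rho^3T_{kk}-\sigma\rho\rho'^2\big)\,d\lambda=0 .
\label{sum}
\end{equation}
In the cases (A) and (B), $\HH$ has no caustic point. In the case (C) it
has none unless it is an empty cone, meaning that all generators start at
one point, $T_{kk}=0$ on $\HH$, and $S=0$ on every smooth cut.}

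\medskip\noindent
{\it Proof.} At the caustic point $\rho=0$, and $q=0$ by Lemma 1. So
(\ref{sum}) follows from (\ref{id}), (\ref{settle}) and (\ref{Q}). The
function $\rho\rho'^2$ is non-negative on the generator by (iii), and it
is positive just after $\lambda_0$. This contradicts (\ref{sum}) in the
cases (A) and (B).

In the case (C), let $p\in\HH$ be a caustic point, and let $Z$ be the set
of those $y$ whose generator has a caustic at $p$. It is closed, by (iv).
Near any $y_0\in Z$, (\ref{Q}) gives $\beta q_c\ge0$. So by Lemma 1, $Z$
contains an interval to the right of each of its points if $\beta>0$, and
to the left if $\beta<0$. A non-empty closed subset of the circle with
this property is the whole circle. Thus every generator starts at $p$, and
(\ref{sum}) forces $T_{kk}=0$ on $\HH$. Then $Q=0$, and $w$ is independent
of $\lambda$. To evaluate it, shift the affine parameters so that
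$\lambda=0$ at $p$. Now $\rho=b=0$ at $\lambda=0$ for all $y$, and the
limit $\lambda\to0$ of (\ref{w}) is $w=\partial_y\ln\rho'(0,y)$. Hence
$\oint w\,dy=0$. $\square$

\medskip
Note that the second relation in (\ref{sum}) does not contain $\beta$,
however large it is. For $\sigma<0$ the proof needs only
$\int\rho^3T_{kk}\,d\lambda\ge0$. The same weight occurs in the
conformally invariant averaged energy condition of Ref. \cite{IIM}.

A horizon might still have creases, where generators cross without
focusing. But a crease which is not supported by the topology has to end
at a caustic. The Riemannian model for this is Myers' theorem on the cut
locus of a surface \cite{Myers}, and I give a proof which needs neither
genericity nor analyticity. Let $\HH_-$ be the part of $\HH$ with
$\lambda\le0$. It is a connected topological surface with the boundary
$\gamma_1$. I call a compact set $K\subset\HH_-$ a {\it simple history} in
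either of two situations:
\begin{itemize}
\item $K=\HH_-$, and it is a disk;
\item $K$ is an annulus bounded by $\gamma_1$ and a topological circle
$\gamma_0$, and every generator leaving a point of $K\setminus\gamma_1$
runs in the interior of $K$ until it reaches $\gamma_1$.
\end{itemize}
The second describes one black hole between an initial slice and a late
one. No smoothness of $K$ or $\gamma_0$ is assumed.

\medskip\noindent
{\bf Lemma 2.} {\it If a simple history $K$ contains no caustic point,
then no two generators meet in $K$, and none has its past endpoint in $K$.}

\medskip\noindent
{\it Proof.} First, a past endpoint $p=\Gamma(\lambda_0,y_0)$ which is not
a caustic point lies on a second generator (cf. Ref. \cite{GR}). Suppose
not, and let $V$ be a neighbourhood of $(\lambda_0,y_0)$ on which $\Gamma$
is an embedding. By (iv), some open neighbourhood of $p$ in $\HH$ is
contained in $\Gamma(V)$. By invariance of domain it is open in
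$\Gamma(V)$. Then $\Gamma(\lambda,y_0)\in\HH$ for $\lambda$ slightly below
$\lambda_0$, and $p$ is not an endpoint. So it is enough to exclude
meetings.

Suppose that two generators meet at $p\in K$. By (ii), their segments from
$p$ to $\gamma_1$ form a simple arc. Together with an arc
$I\subset\gamma_1$, it bounds a closed disk $\Delta\subset K$. (For the
annulus, cap off $\gamma_0$ and take the side which does not contain the
cap.) Let $z$ be the midpoint of $I$, and follow the generator $z$ into
$\Delta$, to the past. By (iv), it either reaches the boundary of $\Delta$
again or ends in the interior.

In the first case, b and (ii) show that it reaches the boundary at $p$,
and so meets the two original generators. In the second case it meets
another generator at its endpoint. That generator cannot cross the two
sides of $\Delta$, by (ii), and so it leaves $\Delta$ through $I$. In both
cases one has a new pair of meeting generators. It bounds a disk in
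$\Delta$ together with a subarc of $I$ of at most half the length.

By iteration, there are $y_i\neq z_i$ with a common limit $y_*$ and with
$\Gamma(\lambda_i,y_i)=\Gamma(\tilde\lambda_i,z_i)\in K$. By (iv),
$\lambda_i$ and $\tilde\lambda_i$ converge along a subsequence. Their
limits agree, since there is no closed causal curve. So $\Gamma$ fails to
be locally injective at a point of $\Gamma^{-1}(K)$. This is a caustic
point, contrary to the hypothesis. $\square$

\medskip\noindent
{\bf Theorem 2.} {\it Assume a--c and one of (A), (B), (C). Suppose that
$\HH_-$ lies in a region ${\mathbb R}\times\Sigma$, where the lines
${\mathbb R}\times\{\text{point}\}$ are timelike and $\Sigma$ is an open
subset of the sphere. Then $\HH_-$ is not compact, unless $\HH$ is an
empty cone in the case (C).}

\medskip\noindent
{\it Proof.} Suppose that $\HH_-$ is compact. By achronality, the
projection to $\Sigma$ embeds it in the sphere. A compact connected
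surface in the sphere with one boundary circle is a disk, so $\HH_-$ is a
simple history. By (iv), every generator has a past endpoint in it. Lemma
2 then gives a caustic point, and Theorem 1 applies. $\square$

\medskip
In a regular collapse $\HH_-$ would be compact. Indeed, if $\HH$ lies to
the future of a Cauchy surface $\Sigma\cong{\mathbb R}^2$, then $\HH_-$ is
a closed subset of the compact set $J^-(\gamma_1)\cap J^+(\Sigma)$. The
same holds in the anti-de Sitter case, for a regular conformal completion
with compact slices. There the timelike boundary lies in its own
chronological past, so that $\HH$ stays away from it.

So, in TMG with the positive-energy graviton, no black hole satisfying
a--c is formed from regular data on the plane. This is the classical
superselection rule of Refs. \cite{CDWW,DF}, and it holds whether or not
the final state is BTZ. By (B), gravitons alone form no such black hole
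for either sign of the action, including the chiral point $\mu l=1$. (The
dynamical vacuum solution of Ref. \cite{Sachs} is no counterexample, since
it contains a timelike singularity.) In the exotic theory the only
exception has $S=0$. If it approaches a BTZ black hole, then $r_-=0$ by
(\ref{charges}). Hence {\it no exotic black hole with $M\ne0$ can be
formed}.

The restriction $\sigma\le0$ in the presence of matter cannot be dropped.
To see this, consider the conformally flat metric
\begin{equation}
ds^2=\frac{-d\tau^2+d\chi^2+\sin^2\!\chi\,d\phi^2}{u^2},\qquad
u=\zeta+\zeta^2-\frac12\cos\frac\tau2,\qquad \zeta=\cos\frac\chi2,
\label{ex}
\end{equation}
on the region $|\tau|<\pi$, $u>0$. Its slices are open disks with a
regular centre. The conformal boundary $u=0$ is timelike, since
$|\partial_\chi u|>1/4\ge|\partial_\tau u|$ on it. For a null vector with
$k^\tau=1$ one has $uR_{kk}=u+d^2u/d\tau^2$, the derivative being taken
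along the light ray. Here the term $\zeta$ contributes a value between
$3\zeta/4$ and $(1+2\zeta^2)/4\zeta$, the term $\zeta^2$ contributes
$1/2$, and the last term at least $-3/8$. So $R_{kk}>0$, and the source
defined by (\ref{eom}) obeys the null energy condition for all $\sigma>0$
and all $\beta$.

The past of the boundary is the region $\chi>\tau$. The horizon is thus
$\chi=\tau$, and it is born at the centre at $\tau=0$. On it
$\rho=4\sin(\tau/2)/(1+2\zeta)\to4$ and $d\lambda=d\tau/u^2$, so
$\rho^2\rho'\to0$. Also $q=0$, by Lemma 1 and (\ref{id}). Thus a--c hold,
and a black hole forms. The source does not decay at infinity, but no
decay was assumed in Theorem 2. For $\sigma=\Lambda_0=0$, the same metric
is a vacuum solution and realizes the empty cone.

\section{Thermodynamics}

Let me now turn to a black hole which is present from the start.

\medskip\noindent
{\bf Theorem 3.} {\it Assume a--c and one of (A), (B), (C), and let $K$ be
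an annular simple history. Then every generator comes from $\gamma_0$, and
$\HH$ is a smooth null surface to the future of $\gamma_0$. For any two
smooth cuts $f_1\le f_2$ on or to the future of $\gamma_0$,
\begin{equation}
S[f_2]-S[f_1]=\frac1{4G\hbar}\oint dy\int_{f_1}^{f_2}
\frac{d\lambda}{\rho^2}\int_\lambda^\infty
\big(8\pi G\rho^3T_{kk}-2\sigma\rho\rho'^2\big)\,d\tilde\lambda ,
\label{second}
\end{equation}
and this is non-negative in the cases (A) and (C).}

\medskip\noindent
{\it Proof.} $K$ contains no caustic point, by Theorem 1. Indeed, the only
candidate is the vertex of an empty cone. If it were in $K$, all
generators would run from it through the interior of $K$, and $\gamma_0$
could contain no other point. By Lemma 2 and (iv), every generator
therefore reaches $\gamma_0$, and $\Gamma$ is an injective immersion on
the compact set $\Gamma^{-1}(K)$. This gives the smoothness. Equation
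(\ref{second}) follows from (\ref{S}) and (\ref{Q}), because
$(\sigma\rho+\beta w)'=Q/\rho^2$. $\square$

\medskip
This is the counterpart of the area theorem for a single black hole.
Hawking's theorem allows new generators, because they add area. Here new
generators cannot enter at all, however violent the process is.

To compare two equilibrium states, let matter be dropped into an eternal
BTZ black hole. Take $\gamma_0$ to be the circle where the generators of
$\HH$ cross, transversally, a sheet of the initial bifurcate Killing
horizon. By Theorem 3 and the implicit function theorem, $\gamma_0$ is a
smooth cut. On that sheet, (\ref{red}) shows that its own $\rho$ and $w$
are constant along its generators. So all its cuts have the length and the
boost holonomy of the bifurcation circle, and $S[\gamma_0]$ has the value
(\ref{charges}). If $\HH$ finally approaches another BTZ horizon, one
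obtains for $\sigma\le0$
\begin{equation}
(\sigma r_++xr_-)_{\rm final}\ \ge\ (\sigma r_++xr_-)_{\rm initial}.
\label{ineq}
\end{equation}
For an exotic black hole with $x>0$, {\it the inner radius cannot
decrease}. The proof never visits the inner horizon, so the instability of
that horizon, which was a concern of Ref. \cite{Park}, plays no role: the
quantity $2\pi r_-/l$ is a holonomy of the event horizon. For $\sigma=-1$
and $|\mu|l>1$, (\ref{ineq}) shows that $r_+$ can grow at most by the
factor $(|\mu|l+1)/(|\mu|l-1)$. So the final mass of an existing
negative-mass black hole is bounded below in terms of its initial state.

It remains to test the alternative entropy $S_{new}\propto r_+$. Set
$\sigma=\Lambda_0=0$, $\beta>0$, and consider
\begin{equation}
g=\big(\nu-L(v)r^2\big)dv^2+2\,dv\,dr-2h\,dv\,d\phi+r^2d\phi^2,
\label{vaidya}
\end{equation}
with positive constants $\nu,h$ and $L(v)>0$. This Vaidya-type ansatz is
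suggested by the two-dimensional reduction of Ref. \cite{GIJP}. For
constant $L$ it is the BTZ metric of curvature radius $L^{-1/2}$. It is of
Kerr-Schild form in $L$, so $R^\mu{}_\nu$ is linear in $L$, and the only
derivative term is the usual Vaidya flux. With $v_\mu=\partial_\mu v$,
$\phi_\mu=\partial_\mu\phi$ and $L_v=dL/dv$,
\[
P_{\mu\nu}=-\frac L2\,g_{\mu\nu}-\frac{rL_v}2\,v_\mu v_\nu,\qquad
\nabla_\mu v_\nu=\frac12\partial_rg_{\mu\nu}
=r\phi_\mu\phi_\nu-Lr\,v_\mu v_\nu .
\]
In the curl of $P$ everything cancels except the cross term of the metric,
\begin{equation}
\nabla_\alpha P_{\delta\nu}-\nabla_\delta P_{\alpha\nu}
=\frac{hL_v}2(v_\alpha\phi_\delta-v_\delta\phi_\alpha)v_\nu,\qquad
C_{\mu\nu}=\frac{hL_v}{2r}\,v_\mu v_\nu ,
\end{equation}
where $\epsilon_{vr\phi}=r$. Under $g\to\Omega^2g$ one has
$C_{\mu\nu}\to C_{\mu\nu}/\Omega$. Hence $\hat g=l^2L(v)\,g$ solves
(\ref{eom}) with infalling null dust, whose density is non-negative if
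$L_v\ge0$. Wherever $L$ is constant, $\hat g$ is the BTZ metric of the
fixed radius $l$, with
\begin{equation}
r_\pm=\frac l2\Big(\sqrt{\nu+2h\sqrt L}\pm\sqrt{\nu-2h\sqrt L}\Big).
\end{equation}
Now let $L$ rise smoothly between two constant values, with
$2h\sqrt L<\nu$ throughout. Then $J$ is unchanged and $M$ and $r_-$
increase, but $r_+$ {\it decreases}. So $S_{new}$ drops by a finite amount
in an exact solution which obeys even the dominant energy condition. For
ordinary matter, the second law selects the entropy (\ref{charges}), and
with it the positive temperature of the outer horizon.

\section{Summary and Discussion}

I have shown that a single quantity $q$ measures both the growth of the
Chern-Simons entropy and the velocity of a caustic, and that its source is
the Cotton tensor. For $\sigma\le0$, the null energy condition and
achronality then leave no room for caustics on a horizon which settles
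down, except for the empty cone. This forbids the formation of black holes
and gives an exact second law for a single existing one. The results are
conditional on a--c and on the smoothness of the metric near $\HH$, much
as the area theorem is conditional on cosmic censorship. Some questions
remain open.

\medskip
1. {\it Does the second law survive a merger?} With two initial black
holes the history is a pair of pants. A crease can then run from one
initial circle to the other without ending at a caustic, so Lemma 2 does
not apply. Theorem 1 still holds, but I have no control of the sign of the
entropy carried by such a crease.

\medskip
2. {\it Can a static exotic black hole be formed?} It has $M=S=0$, so
Theorem 2 does not exclude it. Its horizon would have to be a single light
cone which no null energy crosses.

\medskip
3. {\it Is the superselection rule stable in the quantum theory?} By
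(\ref{sum}), a semi-classical formation for $\sigma<0$ requires a negative
value of $\int\rho^3\langle T_{kk}\rangle d\lambda$ on an achronal ray.
Whether quantum fields can supply it, and whether there is a tunnelling
process, is not decided here.

\end{document}
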